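\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[lmargin=2.5cm,rmargin=2.5cm,tmargin=3.5cm,bmargin=2.5cm]{geometry}

\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\Bb}{\mathbf B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Eb}{E_{\rm b}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\nF}{\nabla_{\Fb}}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Bulk and surface energy in the mixed phase]{Bulk and surface energy of the
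three dimensional Ginzburg-Landau model in the mixed phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We expand the Ginzburg-Landau ground state energy of a smooth bounded three
dimensional sample into a bulk term and an explicit anisotropic surface term. The
remainder is estimated uniformly up to the second critical field, and is smaller
than the surface term throughout the range $H_{C_1}\ll H\ll H_{C_2}$. If moreover
$H\gg(\ln\kappa)^2/\kappa$, we obtain the energy up to $o(1)$ per unit length of
vortex line.
\end{abstract}
\maketitle

\section{Introduction and main result}

Let $\Omega\subset\R^3$ be a bounded open set with smooth boundary. It represents a
superconductor in a constant magnetic field of direction $\beta=(0,0,1)$ and
intensity $H$. The Ginzburg-Landau functional with parameter $\kappa$ is
\begin{equation}\label{eq-GL}
\mathcal E(\psi,\Ab)=\int_\Omega\Big(|(\nabla-i\kappa H\Ab)\psi|^2
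+\frac{\kappa^2}2(1-|\psi|^2)^2\Big)dx
+\kappa^2H^2\int_{\R^3}|\curl\Ab-\beta|^2dx .
\end{equation}
Here $\psi\in H^1(\Omega;\C)$, $\Div\Ab=0$ and $\Ab-\Fb\in\dot H^1(\R^3)$, with
$\Fb(x)=(-x_2/2,x_1/2,0)$. We write $C_0(\kappa,H)$ for the infimum of
$\mathcal E$. It is attained, and minimizers satisfy $|\psi|\le1$, see \cite{FH}.

For large $\kappa$, vortex lines enter the sample at a field $H_{C_1}$ of order
$\ln\kappa/\kappa$, and bulk superconductivity ends at $H_{C_2}\sim\kappa$. Set
\[
L=\ln\sqrt{\kappa/H}.
\]
Extending a two dimensional theorem of \cite{SS00}, Kachmar \cite{K} proved that
\begin{equation}\label{eq-K}
C_0(\kappa,H)=|\Omega|\,\kappa HL\,(1+o(1))\qquad\text{if}\quad
\frac{\ln\kappa}\kappa\ll H\ll\kappa .
\end{equation}

In two dimensions, Sandier and Serfaty \cite{SS12} later computed the energy up to
$o(\kappa H)$, by means of their Coulombian renormalized energy $W$. In three
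dimensions, the results complementing \eqref{eq-K} concern the two ends of the
range. For $H$ of order $\ln\kappa/\kappa$, the leading term is given by the vortex
density model of Baldo, Jerrard, Orlandi and Soner \cite{BJOS1,BJOS2}. Fine
expansions are available close to $H_{C_1}$, where the number of lines is bounded
\cite{R,RSS1,RSS2}. For $H$ of order $\kappa$, Fournais and Kachmar \cite{FK} proved
that $C_0=2\kappa^2f(H/\kappa)|\Omega|+\mathcal O(\kappa^{3/2})$, with $f$ as below,
and a surface term is known when $H\sim\kappa$ \cite{FKP}. To our knowledge, no
second term was known in the range of \eqref{eq-K}.

Our result involves two quantities. The first is the bulk energy of
\cite{SS03,AS,FK}, normalized as in \cite{K}. For $R^2\in2\pi\mathbb N$, let
$K_R=(-R/2,R/2)^2$ and let $E_R$ be the space of $u\in H^1_{\rm loc}(\R^2;\C)$ with
$u(x_1+R,x_2)=e^{iRx_2/2}u(x)$ and $u(x_1,x_2+R)=e^{-iRx_1/2}u(x)$. For $0<b\le1$
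the following limit exists:
\begin{equation}\label{eq-f}
f(b)=\lim_{R\to\infty}\frac1{2R^2}\min_{u\in E_R}\int_{K_R}
\Big(b|(\nabla-i\Fb)u|^2+\frac12(1-|u|^2)^2\Big)dx .
\end{equation}
The second is a surface integral. Let $\nu$ be the interior unit normal of
$\partial\Omega$, and let $\theta\in[0,\pi/2]$ be given by
$\cos\theta=|\beta\cdot\nu|$. We define
\begin{equation}\label{eq-S}
\cS=\int_{\partial\Omega}\sigma(\theta)\,dS,\qquad
\sigma(\theta)=\frac{2\sqrt2}3\Big(\cos\frac\theta2-\cos\theta\Big).
\end{equation}
Note that $\cS>0$. For the unit ball, $\cS=4\pi(5\sqrt2-4)/9$.

\begin{thm}\label{thm-main}
There is a constant $C$, depending only on $\Omega$, such that for all $\kappa\ge2$
and $\kappa^{-1}\le H\le\kappa$,
\begin{equation}\label{eq-main}
\Big|C_0(\kappa,H)-2\kappa^2f\Big(\frac H\kappa\Big)|\Omega|
+\cS\sqrt{\kappa H}\,L^{3/2}\Big|\le C\Big((1+L)\sqrt{\kappa H}+L^2\Big).
\end{equation}
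Moreover, every minimizer satisfies
$\|\curl\Ab-\beta\|_{L^2(\R^3)}\le C\ln\kappa/(\kappa H)$.
\end{thm}

The right side of \eqref{eq-main} is negligible against the surface term exactly in
the range of \eqref{eq-K}. For $H$ of order $\kappa$, the theorem lowers the
remainder of \cite{FK} from $\kappa^{3/2}$ to $\kappa$.

To make the bulk term explicit, let $w_*$ be the minimum of $W$ over the class
$\mathcal A_1$ of \cite{SS12}, and let $\gamma$ be the core energy of \cite{BBH}:
the radial vortex has energy $\frac12\int_{|x|<r}(|\nabla u|^2+\frac12(1-|u|^2)^2)
=\pi\ln r+\gamma+o(1)$ as $r\to\infty$. Put $c_*=2w_*+\gamma/\pi$.

\begin{corol}\label{corol-main}
Let $\kappa\to\infty$. If $\ln\kappa/\kappa\ll H\ll\kappa$, then
\[
C_0(\kappa,H)=|\Omega|\,\kappa H\,(L+c_*)-\cS\sqrt{\kappa H}\,L^{3/2}
+o\big(\kappa H+\sqrt{\kappa H}\,L^{3/2}\big).
\]
If $(\ln\kappa)^2/\kappa\ll H\ll\kappa$, the remainder is $o(\kappa H)$.
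\end{corol}

Thus the first correction to \eqref{eq-K} comes from the boundary when
$H\ll(\ln\kappa)^3/\kappa$. According to the recent preprint \cite{OAI}, $w_*$ is the
energy of the triangular lattice, which is approximately $-0.2011$ \cite{SS12}. Our
proofs do not use this fact.

\begin{rem}
The order of the remainder in \eqref{eq-main} is optimal at both ends. At $H=\kappa$
there is a nonzero term of order $\kappa$ \cite{FKP}. If $\kappa H=\lambda\ln\kappa$
with $\lambda>0$ small, then $C_0\ge0$ shows that the left side is at least
$(\cS\sqrt\lambda-|\Omega|\lambda+o(1))L^2$. We do not claim optimality in between.
In particular, when $\kappa H=\mathcal O((\ln\kappa)^2)$ our remainder hides the
term $c_*|\Omega|\kappa H$, and an expansion up to $o(\kappa H)$ remains open.
\end{rem}

The surface term is the energy gained by bending the vortex lines, in a layer of
width $\sqrt{L/(\kappa H)}$, so that they meet $\partial\Omega$ at a right angle.
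This picture is familiar from the continuum theory of Mathieu and Simon \cite{MS}.
For the upper bound we realize the bent lines as the zeros of a Gaussian random
field, in the spirit of random holomorphic sections \cite{SZ}. Its expected energy
can be computed pointwise. Multiplication by a second Gaussian field removes the
induced magnetic field at a cost $\mathcal O((\ln\kappa)^2)$.

For the lower bound we combine a local energy inequality with a calibration, which
is a test field for the dual problem of \cite{BJOS2}. The local inequality is a
weighted three dimensional version of estimates in \cite{SS11,ST}, and rests on the
ball construction \cite{J,Sa}. In both bounds the boundary layer is joined to an
exact bulk minimizer by a variant of the averaged projection of \cite{HKL}. The sample
is never cut into small cubes, so no error proportional to its volume appears.

Section~\ref{sec:LP} treats the model problems, and Section~\ref{sec:ub} the upper
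bound. The induced field is estimated in Section~\ref{sec:ap}. Section~\ref{sec:lb}
contains the lower bound and the proofs of the results above.

\medskip
\paragraph{\it Remark on notation:}
\begin{itemize}
\item Constants $C$, and those implied by $\mathcal O$, depend at most on $\Omega$.
\item $D_r\subset\R^2$ and $B_r\subset\R^3$ are centered discs and balls, and $\E$
denotes expectation.
\item $x_\bot=(x_1,x_2)$, and $a\wedge a'=a_1a_2'-a_2a_1'$.
\end{itemize}

\section{The approximate problems}\label{sec:LP}

We put $h=\kappa H\ge1$, $b=H/\kappa$ and $\eps=\sqrt b\le1$, so that
$L=\ln(1/\eps)$. With $\nF=\nabla-i\Fb$, let
\[
e(u)=|\nF u|^2+\frac1{2\eps^2}(1-|u|^2)^2,\qquad j(u)=\IM(\overline u\,\nF u).
\]
The same expressions with $\Fb$ replaced by $0$ are denoted by $e_0(u)$ and $j_0(u)$.
Let $\Omega_h=\sqrt h\,\Omega$. By scaling,
\begin{equation}\label{eq-M0}
\min_\psi\mathcal E(\psi,\Fb)=h^{-1/2}M_0,\qquad
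M_0:=\min_{u\in H^1(\Omega_h)}\int_{\Omega_h}e(u).
\end{equation}
Let $d:\Omega_h\to\R$ be the distance to $\partial\Omega_h$. The map
$(p,r)\mapsto\sqrt h\,p+r\nu(p)$, $p\in\partial\Omega$, has Jacobian at most $Ch$ for
$0\le r\le\operatorname{diam}\Omega_h$. Hence
\begin{equation}\label{eq-vol}
|\{s<d<s+1\}|\le Ch\qquad\text{for all }s\ge0 .
\end{equation}

\subsection{Two dimensional energy}

We use the ball construction in the following form. It is
\cite[Proposition~2.1]{SS11} with zero magnetic potential and $\overline C=2n$; this
choice excludes the first alternative of that proposition. Let $\eps$ be small, let
$u$ be smooth in $D_2$, and suppose that $n:=1+L^{-1}\int_{D_2}e_0(u)\le L^2$. Then
for every $r\in[\sqrt\eps,1/4]$ the set $\{|u|<1/2\}\cap D_{3/2}$ is covered by
finitely many disjoint closed discs, with sum of radii at most $r$, such that each of
these discs $B\subset D_{3/2}$ satisfies
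\begin{equation}\label{eq-ball}
\int_Be_0(u)\ge2\pi|\deg(u,\partial B)|\Big(\ln\frac r{n\eps}-C\Big).
\end{equation}

\begin{lem}\label{lem-2D}
Let $\chi$ be smooth, radial, non-increasing and supported in $D_1$, with
$0\le\chi\le C_*$ and $|\nabla\chi|\le C_*\chi^{2/3}$. There are $\eps_0,c_1,C>0$,
depending only on $C_*$, such that for $\eps<\eps_0$ and $u\in H^1(D_2)$ with
$|u|\le1$,
\[
\int\chi\,e_0(u)\ge L\Big|\int\chi\curl j_0(u)\Big|
+c_1\Big(\int\chi|\nabla u|^{3/2}\Big)^{4/3}
-C\Big(1+\frac1L\int_{D_2}e_0(u)\Big).
\]
\end{lem}

\begin{proof}
By density we may take $u$ smooth. Let $n$ be as above, and set
\[
m=\Big|\int\chi\curl j_0\Big|,\qquad Y=\int\chi|\nabla u|^{3/2},\qquad
X=\int\chi e_0-Lm .
\]
By H\"older's inequality, $m\le\int|\nabla\chi||\nabla u|\le CY^{2/3}$ and
$Y^{4/3}\le C\int\chi e_0$. Hence $Lm\le\frac12\int\chi e_0+CL^2$, which proves the
lemma if $n\ge L^2$. Assume from now on that $n\le L^2$.

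Let $K$ be the largest integer with $2^{-K-1}\ge\sqrt\eps$. For $1\le k\le K$, let
$V_k$ be the union of all the discs obtained for $r=2^{-l-1}$, $k\le l\le K$. Let
$I_k$ be the set of $t\in(0,1)$ such that $\partial D_t$ meets $V_k$. These sets
decrease with $k$, and $|V_k|\le C4^{-k}$, $|I_k|\le C2^{-k}$. For $t\notin I_K$,
let $q(t)=\deg(u,\partial D_t)$. By \eqref{eq-ball} and additivity of the degree,
$|q(t)|\le Cn$ and
\[
\int_{D_t\cap V_l}e_0\ge2\pi|q(t)|\,(L-l-\ln n-C)\qquad\text{if }t\notin I_l .
\]
Fix $k$. For $t\notin I_K$, use this with the least $l=l(t)\ge k$ such that
$t\notin I_l$, and integrate against $|\chi'(t)|\,dt$. Since
$\int(l(t)-k)\,dt\le\sum_{l\ge k}|I_l|\le C$, we get
\[
\int_{V_k}\chi e_0\ge m'(L-\ln n)-Cnk,\qquad
m':=2\pi\int_{(0,1)\setminus I_K}|\chi'||q|\,dt .
\]
For $t\notin I_K$ we have $|u|\ge1/2$ on $\partial D_t$, and $2\pi q(t)$ is the
circulation of $j_0/|u|^2$. Therefore $m'\le CY^{2/3}$, and
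\[
m\le m'+C\int_{D_1}(1-|u|^2)|\nabla u|+C\int_{\{|x|\in I_K\}}|\nabla u|
\le m'+C\eps nL+C\eps^{1/4}\sqrt{nL}\le m'+\frac{Cn}L .
\]
It follows that, for some $C_1\ge1$ and all $k$,
\[
\int_{D_1\setminus V_k}\chi|\nabla u|^2\le X+C_1Y^{2/3}\ln n+C_1nk .
\]
Put $Z=X+C_1Y^{2/3}\ln n+2C_1n$. The case $k=1$ gives $Z\ge C_1n$, so the right side
is at most $2kZ$. H\"older's inequality on $V_K$ and on the sets
$V_{k-1}\setminus V_k$, with $V_0=D_1$, yields
\[
Y\le C\eps^{1/4}(nL)^{3/4}+C\sum_{k\ge1}2^{-k/2}(kZ)^{3/4}\le CZ^{3/4}.
\]
Thus $Y^{4/3}\le C(X+C_1Y^{2/3}\ln n+2C_1n)$. We conclude by Young's inequality and
$(\ln n)^2\le Cn$.
\end{proof}

\subsection{Three dimensional energy}

Fix $\phi=\phi_0^3$ with $\int\phi=1$, where $\phi_0\in C_c^\infty(B_{1/2})$ is
non-negative, radial and non-increasing. We write $\langle g\rangle=\phi*g$.

\begin{prop}\label{prop-local}
Let $\eps<\eps_0$ and $u\in H^1(x+B_3)$ with $|u|\le1$. Put
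\[
J=\langle j(u)\rangle,\qquad\mu=\beta+\curl J,\qquad
n(x)=1+\frac1L\int_{x+B_3}e(u).
\]
Then, at the point $x$ and for every $K\ge1$,
\begin{align}
\langle e(u)\rangle&\ge L|\mu|+|J|^2-Cn,\label{eq-loc1}\\
\langle e(u)\rangle&\ge L|\mu|+K\langle|\nF u|^{3/2}\rangle-C_Kn.\label{eq-loc2}
\end{align}
\end{prop}

\begin{proof}
Let $k\in\{0,J(x)\}$, so that $|k|^2\le CnL$, and let
$\tilde u(z)=e^{-i(\Fb(x)+k)\cdot z}u(x+z)$. On $B_3$,
\begin{equation}\label{eq-tilde}
e_0(\tilde u)\le e(u)-2k\cdot j(u)+|k|^2+C|\nabla\tilde u|,\qquad
j_0(\tilde u)=j(u)+(\Fb(z)-k)|u|^2,
\end{equation}
with $u$ evaluated at $x+z$. In particular $\int_{B_3}e_0(\tilde u)\le CnL$. Since
$\int_{B_3}(1-|\tilde u|^2)\le C\eps\sqrt{nL}$, the vector
$\tilde\mu=\int\phi\curl j_0(\tilde u)$ equals $\mu(x)+\mathcal O(\eps nL)$.

Apply Lemma~\ref{lem-2D} on the planes orthogonal to $\tilde\mu$ (on any family of
parallel planes if $\tilde\mu=0$), and integrate. Use $c_1Y^{4/3}\ge KY-C_K$ on each
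plane, and $s^2\ge Ks^{3/2}-C_K$ for the transverse derivative. This gives
\[
\int\phi\,e_0(\tilde u)\ge L|\tilde\mu|+K\int\phi|\nabla\tilde u|^{3/2}-C_Kn
\]
for every $K$. Now insert \eqref{eq-tilde}, and absorb $C|\nabla\tilde u|$ by
increasing $K$. The choice $k=J(x)$ gives \eqref{eq-loc1}. The choice $k=0$ gives
\eqref{eq-loc2}, because then $|\nF u|\le|\nabla\tilde u|+C$.
\end{proof}

The next lemma provides our test functions.

\begin{lem}\label{lem-gauss}
Let $\mathcal D$ be a bounded open set, and let
$\Phi\in H^1(\mathcal D;L^2(\R^m;\C))$ satisfy $\|\Phi(x)\|_{L^2}=1$. Put
\[
v=\IM\int_{\R^m}\overline\Phi\,\nabla\Phi,\qquad D=\nabla-iv,\qquad
T=\|D\Phi\|_{L^2(\R^m)}^2 .
\]
For $0<r\le1$ there is a random $w\in H^1(\mathcal D;\C)$, with $|w|\le1$, such that
at almost every point
\[
\mathbb P(|w|<1)\le r^2,\quad\E(\overline wDw)=0,\quad
\E|Dw|^2\le\Big(\ln\frac1r+2\Big)T,\quad\E|Dw|^{3/2}\le CT^{3/4}.
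\]
\end{lem}

\begin{proof}
Let $\Phi_l$ be the components of $\Phi$ in an orthonormal basis, and let $g_l$ be
independent standard complex Gaussian variables. The series $G=\sum g_l\Phi_l$
converges in $L^2(\mathbb P;H^1)$. We take $w=G/\max(|G|,r)$.

At a given point, $|G|^2$ has density $e^{-s}$. The vector $DG$ is a circular
Gaussian with $\E|DG|^2=T$. It is independent of $G$, because
$\int\overline\Phi D\Phi=0$. Now $Dw=DG/r$ if $|G|<r$, and $Dw=iw\IM(DG/G)$ if
$|G|>r$. Conditioning on $G$ gives $\E(\overline wDw)=0$ and
\[
\E|Dw|^2=\frac T{r^2}\,\mathbb P(|G|<r)+\frac T2\int_{r^2}^\infty e^{-s}\frac{ds}s
\le\Big(\ln\frac1r+2\Big)T .
\]
The last estimate follows from $|Dw|\le|DG|/|G|$ and $\E|G|^{-3/2}<\infty$.
\end{proof}

For $r=\eps$, the lemma gives
\begin{equation}\label{eq-Ee}
\E\,e(w)\le(L+2)T+|v-\Fb|^2+\tfrac12 .
\end{equation}
We shall use it with the following $\Phi$. Let $\xi$ and $M$ be Lipschitz maps, with
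values in $\R^2$ and in the positive symmetric $2\times2$ matrices of determinant
one. Put $X=x_\bot+\xi$ and, for $z\in\R^2$,
\begin{equation}\label{eq-Phi}
\Phi(x)(z)=\frac1{\sqrt{2\pi}}\exp\Big(\frac i2(z-x_\bot)\wedge X
-\frac14M(z-X)\cdot(z-X)\Big).
\end{equation}
Under $|\Phi|^2dz$, the variable $Z=z-X$ is a centered Gaussian with covariance
$M^{-1}$. Hence
\begin{equation}\label{eq-v}
v_k=\Fb_k+\xi\wedge\partial_kx_\bot+\tfrac12\,\xi\wedge\partial_k\xi ,
\end{equation}
and $D_k\Phi=(\frac i2Z\wedge\partial_kX+\frac12MZ\cdot\partial_kX
-\frac14\partial_kMZ\cdot Z)\Phi$. Taking moments and using $\det M=1$, we find
\begin{equation}\label{eq-T}
T=\frac12\sum_kM\partial_kX\cdot\partial_kX
+\frac18\sum_k\tr\big((M^{-1}\partial_kM)^2\big).
\end{equation}
In particular, $\xi=0$ and $M={\rm Id}$ give $v=\Fb$ and $T=1$.

We now describe the bulk state. Let $u_R\in E_R$ minimize $\int_{K_R}e(u)$; by
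truncation, $|u_R|\le1$. Let $\Eb(R)$ be its energy divided by $R^2$. By
\eqref{eq-f}, $\Eb(R)\to\Eb:=2f(b)/b$ as $R\to\infty$. With $z$ uniformly distributed
in $K_R$, define on $\R^3$
\[
U(x)=e^{i\Fb(z)\cdot x}\,u_R(x_\bot-z).
\]
Then $\E\,e(U)=\Eb(R)$ at every point, and $\E\,j(U)$ is constant. Below, $R$ is
large depending on $\kappa$ and $H$, and tends to infinity at the end of each
argument.

\begin{lem}\label{lem-bulk}
We have $|\Eb-L|\le C$ and $\E|\nF U|^{3/2}\le C$. If $u=U$ outside a compact set of
diameter less than $R$, then $\int(e(u)-e(U))\ge0$.
\end{lem}

\begin{proof}
Take $w$ as above with $\xi=0$ and $M={\rm Id}$, in two variables. Cut it off in a
unit neighborhood of $\partial K_R$ and extend it to an element of $E_R$. By
\eqref{eq-Ee}, $\Eb(R)\le L+3+C_\eps/R$. This proves the two estimates if
$\eps\ge\eps_0$. If $\eps<\eps_0$, take the expectation of \eqref{eq-loc2} for $U$,
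with $K=1$. Since $\E\mu=\beta$ and $\E n\le C$, we get
$L+\E|\nF U|^{3/2}\le\Eb(R)+C$, and both estimates follow again.

For the last assertion, undo the magnetic translation by $z$. Each horizontal slice
of $u$, restricted to a suitable translate of $K_R$, then extends to an element of
$E_R$. So its energy is at least that of $u_R$.
\end{proof}

The next lemma joins two configurations across $\Sigma_s=\{|d-s|<2\}$. The point is
that the factor $L$ multiplies a power of the gradient smaller than $2$.

\begin{lem}\label{lem-glue}
Let $s\ge3$, and let $u_1,u_2\in H^1(\Omega_h)$ satisfy $|u_i|\le1$. There is
$u\in H^1(\Omega_h)$, equal to $u_1$ on $\{d\ge s+2\}$ and to $u_2$ on
$\{d\le s-2\}$, such that
\[
\int_{\Sigma_s}e(u)\le C\sum_{i=1}^2\int_{\Sigma_s}
\Big(e(u_i)+(1+L)\big(1+|\nF u_i|^{3/2}\big)\Big).
\]
\end{lem}

\begin{proof}
{\it Step 1: interpolation.} For $0<r\le1$, put
\[
g_i(x,z)=e^{-i\Fb(x)\cdot z}u_i(x+z),\qquad u_i^r(x)=\int\phi(z)g_i(x,rz)\,dz .
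\]
We have $(\nabla_x-i\Fb(x))g_i=(\nabla_z+i\Fb(z))g_i$ and
$|\nabla_zg_i|\le|\nF u_i|(x+z)+|z|$. So $|\nF u_i^r|+|\partial_ru_i^r|$ is bounded
by $C$ times the mean of $1+|\nF u_i|$ over $x+B_{r/2}$. After an integration by
parts in $z$, it is also bounded by $C/r$. Hence
\begin{equation}\label{eq-moll}
|\nF u_i^r|^2+|\partial_ru_i^r|^2\le\frac C{\sqrt r\,|B_{r/2}|}
\int_{x+B_{r/2}}\big(1+|\nF u_i|^{3/2}\big).
\end{equation}
Let $|t-s|<1/2$. Write $i=1$ where $d>t$, and $i=2$ where $d\le t$. Define
\[
w=u_i\ \text{ if }|d-t|\ge1,\qquad
w=|d-t|\,u_i^{\,r}\ \text{ with }r=1-|d-t|\ \text{ if }|d-t|<1 .
\]
Then $|w|\le1$. Also $w\in H^1$, since $x\mapsto x+r(x)z$ is bi-Lipschitz for
$|z|\le1/2$. As $r^{-1/2}$ is integrable, \eqref{eq-moll} and Fubini's theorem give
\begin{equation}\label{eq-w}
\int_{s-1/2}^{s+1/2}\int_{\{|d-t|<1\}}\big(1+|\nF w|^2\big)\,dx\,dt
\le C\sum_i\int_{\Sigma_s}\big(1+|\nF u_i|^{3/2}\big).
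\end{equation}

{\it Step 2: projection.} For $z,a\in\C$ with $|z|\le1$ and $|a|\le1/2$, take the
point where the ray from $a$ through $z$ meets the unit circle, and multiply it by
$\min(1,8|z-a|/\eps)$. Call the result $P(z,a)$. The map $P$ commutes with
simultaneous rotations of $z$ and $a$, and
\[
|dP|\le\frac C{\max(|z-a|,\eps)},\qquad|P(z,a)-z|\le C(1-|z|).
\]
Let $\phi_1\in C_c^\infty(\R^3)$ equal $1$ on $[-\frac12,\frac12]^3$. Let $a_k$ be
independent and uniformly distributed in the unit disc, and put
\[
a(x)=c_2\sum_{k\in\mathbb Z^3}a_k\,\phi_1(x-k)\,e^{i\Fb(k)\cdot x}.
\]
For a small constant $c_2$ we have $|a|\le1/2$ and $|\nF a|\le C$, and the law of
$a(x)$ has a density bounded by $C$. Rotation equivariance gives
$|\nF P(w,a)|\le C(1+|\nF w|)/\max(|w-a|,\eps)$. Since $|P(w,a)|=1$ with probability
at least $1-C\eps^2$, we obtain
\begin{equation}\label{eq-P}
\E\,e(P(w,a))\le C(1+L)\big(1+|\nF w|^2\big).
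\end{equation}
Let $\chi\in[0,1]$ equal $1$ for $|d-t|\le1$ and $0$ for $|d-t|\ge1+\eps/2$, with
$|\nabla\chi|\le2/\eps$. Set $u=(1-\chi)w+\chi P(w,a)$.

Where $0<\chi<1$, we have $w=u_i$ and $|P(w,a)-w|\le C(1-|u_i|)$. So there
$e(u)\le Ce(u_i)+C|\nF P(w,a)|^2$. A given point lies in this region for a set of $t$
of measure at most $\eps$, and $\eps(1+L)\le1$. Together with \eqref{eq-w} and
\eqref{eq-P}, this proves the required bound on average over $t$ and $(a_k)$, hence
for some choice of them.
\end{proof}

\subsection{One dimensional energy}\label{sec:1D}

For $0\le\theta<\pi/2$, let $\alpha(t,\theta)$, $t\ge0$, solve
\[
\alpha_t=-\frac{2\sqrt2\,\sin(\alpha/2)}{\cos(\theta-\alpha)},\qquad
\alpha(0,\theta)=\theta,
\]
and put
\[
\varphi=\theta-\alpha,\qquad y=\sqrt2\sin\frac\alpha2,\qquad
N=\frac{\cos\theta}{\cos\varphi}\in[\cos\theta,1].
\]
In the test configuration, $t$ will be the scaled depth, $\varphi$ the angle between
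the vortex lines and the normal, $N$ their density and $y$ the mean current. Direct
computation gives
\begin{equation}\label{eq-id}
\begin{gathered}
(\sin\varphi)_t=2y,\qquad y_t=-\frac{\sin\alpha}{\cos\varphi},\qquad
y^2=1-\cos\alpha,\\
N=\cos\alpha+y_t\sin\varphi,\qquad N^2=1+2y_t\sin\theta+y_t^2 .
\end{gathered}
\end{equation}

\begin{lem}\label{lem-1D}
We have
\begin{equation}\label{eq-sigma}
\int_0^\infty2y^2\,dt=\sigma(\theta),\qquad
\int_0^\infty(N-1+y^2)\,dt=-\sigma(\theta),
\end{equation}
and, with $C$ independent of $\theta$,
\begin{gather*}
0\le\alpha\le\theta e^{-t},\qquad1-N\le|y_t|\le C\theta e^{-t},\qquad
\int_0^\infty|\partial_t\ln N|^2dt\le\frac C{\cos\theta},\\
|\alpha_\theta|+\cos\theta\,|\partial_\theta\ln N|\le C(\cos\theta)^{-1/4}e^{-t/5}.
\end{gather*}
\end{lem}

\begin{proof}
The bound on $\alpha$ follows from $\alpha_t\le-\alpha$. By \eqref{eq-id},
\[
\int_0^\infty2y^2dt=\sqrt2\int_0^\theta\sin\frac{\theta-\varphi}2\,\cos\varphi\,
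d\varphi=\sigma(\theta).
\]
Also $N-1+y^2=y_t\sin\varphi$, and an integration by parts completes
\eqref{eq-sigma}.

The function $|y_t|=(\cos\theta\cot\alpha+\sin\theta)^{-1}$ decreases in $t$, from
the value $\sin\theta$. For $t\ge1$ it is therefore at most $y(t-1)$, which proves
its bound. The last identity in \eqref{eq-id} gives $N\ge1-|y_t|$. Next,
$\cos\varphi\ge\frac2\pi(\cos\theta+\alpha)$, so $0\le\varphi_t\le C$ and
\[
\int_0^\infty|\partial_t\ln N|^2dt\le C\int_0^\theta\tan^2\varphi\,d\varphi
\le\frac C{\cos\theta}.
\]
Differentiating $t=\int_\alpha^\theta\frac{\cos(\theta-a)}{2\sqrt2\sin(a/2)}\,da$
with respect to $\theta$, we find
\[
|\alpha_\theta|=\frac{\sin(\alpha/2)}{\cos\varphi}\,
\Big|\frac1{\sin(\theta/2)}-\int_\alpha^\theta\frac{\sin(\theta-a)}{\sin(a/2)}\,da\Big|
\le\frac{C\alpha}{\cos\theta+\alpha}\Big(\frac1\theta+\ln\frac\theta\alpha\Big).
\]
Treating $\theta\le\pi/4$ and $\theta\ge\pi/4$ separately, we see that this is at most
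$C(\cos\theta)^{-1/4}(\alpha/\theta)^{1/5}$. Finally,
$\partial_\theta\ln N=y_t/\cos\theta-\alpha_\theta\tan\varphi$.
\end{proof}

We transplant this profile to the boundary of $\Omega_h$. Let
\begin{equation}\label{eq-eta}
\delta=\sqrt{L/h},\qquad\eta=L^{-1/2}+\delta,
\end{equation}
and suppose that $\eta\le\eta_0$, a small constant depending on $\Omega$. Then $L$
and $h$ are large, and $h^{-1/2}\le\eta^2$. On $\partial\Omega$, with $\theta$ as in
\eqref{eq-S}, define
\[
c=\beta\cdot\nu,\qquad\vartheta=\min\Big(\theta,\frac\pi2-\eta\Big),\qquad
\omega=\frac{\nu_\bot}{\sin\theta},\qquad\tau=\frac{\beta-c\nu}{\sin\vartheta}.
\]
{\it From now on, $\alpha,\varphi,y,N$ are evaluated at $(t,\vartheta)$.}

Let $\nabla'$ be the gradient on $\partial\Omega$. The function $\theta$ is
Lipschitz, and $|\nabla'\omega|+|\nabla'\tau|\le C/\theta$. The vectors $\omega$ and
$\tau$ will always be multiplied by Lipschitz functions that are $\mathcal O(\theta)$.
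Such products are Lipschitz when extended by zero to $\{\theta=0\}$.

Put $\Theta=1+(\cos\vartheta)^{-1/4}|\nabla'\vartheta|$, and let
$\Psi(c)=\int_0^c(s^2+\eta^2)^{-1/4}ds$, so that $|\Psi(c)|\le2$. Then
\[
\int_{\partial\Omega}\Theta^2\le C+C\int_{\partial\Omega}
\frac{|\nabla'c|^2}{(c^2+\eta^2)^{1/4}}
=C-C\int_{\partial\Omega}\Psi(c)\,\Delta_{\partial\Omega}c\le C .
\]
Most errors will be measured by $\cR=\eta\,\Theta\,e^{-t/10}$, which satisfies
\begin{equation}\label{eq-R}
\int_{\partial\Omega}\int_0^\infty\big(\cR+\cR^2/\eta\big)\,dt\,dS\le C\eta .
\end{equation}

For $d_0\in\{0,3\}$, we use the coordinates
\[
x=\sqrt h\,p+(d_0+\sqrt L\,t)\,\nu(p),\qquad p\in\partial\Omega,\quad
0\le t\le t_0:=c_0/\eta .
\]
Since $\sqrt L\,t_0\le c_0\min(L,\sqrt h)$, they are valid for a small constant
$c_0\le1/4$, and $d=d_0+\sqrt L\,t$. We call this region the {\it layer}. There, for
functions $g$ of $p$,
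\begin{equation}\label{eq-coord}
dx=h\sqrt L\,\big(1+\mathcal O(\delta(1+t))\big)\,dt\,dS,\qquad
\sqrt L\,\nabla g=\delta\big({\rm Id}+\mathcal O(\delta(1+t))\big)\nabla'g .
\end{equation}
Let $\zeta(t)\in[0,1]$ equal $1$ for $t\le t_0/2$ and $0$ for $t\ge t_0$, with
$|\zeta'|\le C$. For $t\ge t_0/2$ we have $e^{-t/5}\le C\cR$, so this cut-off only
produces errors $\mathcal O(\cR)$.

\section{Upper bound of the energy}\label{sec:ub}

\begin{thm}\label{thm-ub}
If $\eta\le\eta_0$, then $M_0\le\Eb|\Omega_h|-hL^{3/2}(\cS-C\eta)$.
\end{thm}

\begin{proof}
Take $d_0=0$. In the layer, let
\[
\xi=\sqrt L\,\zeta y\,\omega,\qquad\tilde N=N^\zeta,\qquad
M=\tilde N^{-1}\omega\otimes\omega+\tilde N\,\omega^\bot\otimes\omega^\bot,
\]
where $\omega^\bot=(-\omega_2,\omega_1)$. Elsewhere, let $\xi=0$ and $M={\rm Id}$.
Let $w$ be given by Lemma~\ref{lem-gauss}, with $r=\eps$ and $\Phi$ as in
\eqref{eq-Phi}. Outside the layer, $v=\Fb$ and $T=1$.

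In the layer, $\sin\eta\le N\le\tilde N\le N+C\cR$. Regard $\omega$ and
$\omega^\bot$ as horizontal vectors in $\R^3$. By Lemma~\ref{lem-1D} and
\eqref{eq-coord},
\[
(\omega\cdot\partial_kX)_k=\omega+y_t\nu+\mathcal O(\cR),\qquad
(\omega^\bot\cdot\partial_kX)_k=\omega^\bot+\mathcal O(\cR).
\]
Since $y_t\le0$ and $\omega\cdot\nu=\sin\theta\ge\sin\vartheta$, \eqref{eq-id} gives
$|\omega+y_t\nu|\le N$. The first term of \eqref{eq-T} is thus at most
\[
\frac{(\tilde N+C\cR)^2}{2\tilde N}+\frac{\tilde N}2(1+C\cR)^2
\le N+C(\cR+\cR^2/\eta).
\]
By Lemma~\ref{lem-1D} and $h^{-1/2}\le\eta^2$, the second term is
\[
\frac14|\nabla\ln\tilde N|^2+\frac14(\tilde N^{-1}-\tilde N)^2|\nabla\omega|^2
\le\frac CL|\partial_t\ln N|^2+C\cR^2 .
\]
Moreover, $\xi\wedge\partial_k\xi=L\zeta^2y^2\,\omega\wedge\partial_k\omega$, so
\eqref{eq-v} gives $|v-\Fb|\le\sqrt L\,(y+C\cR)$. Inserting these bounds into
\eqref{eq-Ee}, we obtain in the layer
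\[
\E\,e(w)\le L+3+L(N-1+y^2)+CL\Big(\cR+\frac{\cR^2}\eta
+\frac1L|\partial_t\ln N|^2\Big).
\]
We integrate, using \eqref{eq-sigma}, \eqref{eq-R}, \eqref{eq-coord} and
$|\sigma(\vartheta)-\sigma(\theta)|\le C\eta$. The last term in the bracket has
$t$-integral at most $C/(L\eta)\le C\eta$. Since the layer lies in $\{d\le L/4\}$,
\begin{equation}\label{eq-ub1}
\E\int_{\{d<L\}}e(w)\le(L+3)\,|\{d<L\}|-hL^{3/2}(\cS-C\eta).
\end{equation}

Now apply Lemma~\ref{lem-glue} with $s=L$, $u_1=U$ and $u_2=w$. On $\Sigma_L$, both
functions have expected energy density at most $CL$, and
$\E|\nF u_i|^{3/2}\le C$. By \eqref{eq-vol},
\[
M_0\le\Eb(R)\,|\{d>L\}|+\E\int_{\{d<L\}}e(w)+CLh .
\]
Let $R\to\infty$ and insert \eqref{eq-ub1}. The theorem follows, because
$L+3\le\Eb+C$, $|\{d<L\}|\le CLh$ and $Lh\le hL^{3/2}\eta$.
\end{proof}

\section{A priori estimates of minimizers}\label{sec:ap}

The following estimate reduces \eqref{eq-GL} to the functional with fixed magnetic
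potential.

\begin{prop}\label{prop-ap}
Let $\kappa\ge2$, and let $(\psi,\Ab)$ minimize \eqref{eq-GL}. Then
\[
h^{-1/2}M_0-C(\ln\kappa)^2\le C_0(\kappa,H)\le h^{-1/2}M_0,\qquad
h\|\curl\Ab-\beta\|_{L^2(\R^3)}\le C\ln\kappa .
\]
\end{prop}

\begin{proof}
The upper bound on $C_0$ is clear from \eqref{eq-M0}. Let $a=h(\Ab-\Fb)$. Since
$\Div a=0$, the last term in \eqref{eq-GL} equals $\|\nabla a\|^2_{L^2(\R^3)}$. Fix a
real, even $g\in C_c^\infty(\R^3)$ with $\|g\|_{L^2}=1$. For $\lambda>0$, put
\[
\Phi(x)(z)=e^{-iz\cdot x}\lambda^{-3/2}g\Big(\frac{z-a(x)}\lambda\Big),\qquad
x\in\Omega,\quad z\in\R^3 .
\]
Then $v=-a$ and $T\le C(\lambda^2+\lambda^{-2}|\nabla a|^2)$. Let $w$ be given by
Lemma~\ref{lem-gauss} with $r=1/\kappa$. Since $|\psi|\le1$, we have
$\psi w\in H^1(\Omega)$ and
\begin{gather*}
(\nabla-ih\Fb)(\psi w)=w\,(\nabla-ih\Ab)\psi+\psi\,Dw,\\
(1-|\psi w|^2)^2\le(1-|\psi|^2)^2+\mathbf 1_{\{|w|<1\}} .
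\end{gather*}
When the first identity is squared, the cross term has expectation zero. Therefore
\[
h^{-1/2}M_0\le\E\,\mathcal E(\psi w,\Fb)\le C_0-\|\nabla a\|_{L^2}^2
+C_1\ln\kappa\,\big(\lambda^2+\lambda^{-2}\|\nabla a\|_{L^2}^2\big)+\frac{|\Omega|}2 .
\]
With $\lambda^2=2C_1\ln\kappa$, this becomes
$h^{-1/2}M_0+\frac12\|\nabla a\|_{L^2}^2\le C_0+C(\ln\kappa)^2$. Both assertions
follow.
\end{proof}

\section{Lower bound of the energy}\label{sec:lb}

Let $u$ be a minimizer for $M_0$; it satisfies $|u|\le1$. In this section we write
$e=e(u)$ and $g=|\nF u|^{3/2}$.

For $s\ge3$, apply Lemma~\ref{lem-glue} with $u_1=u$ and $u_2=U$. The result, extended
by $U$, is a compactly supported perturbation of $U$. By Lemma~\ref{lem-bulk}, its
energy on $\{d>s-2\}$ is at least that of $U$. Taking expectations and letting
$R\to\infty$, we get, for all $\eps\le1$,
\begin{equation}\label{eq-inner}
\int_{\{d>s\}}e\ge\Eb\,|\{d>s\}|-C\int_{\Sigma_s}\big(e+(1+L)(1+g)\big).
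\end{equation}
Near the boundary we use the following calibration on $\Omega'=\{d>3\}$.

\begin{lem}\label{lem-B}
If $\eta\le\eta_0$, there is a Lipschitz vector field $\Bb$ on $\overline{\Omega'}$
such that $|\Bb|\le1$, $\Bb\times\nu=0$ on $\partial\Omega'$, $\Bb=\beta$ on
$\{d\ge L/2\}$, and
\[
\int_{\Omega'}\Big(L(1-\Bb\cdot\beta)+\frac{L^2}4|\curl\Bb|^2\Big)
\le hL^{3/2}(\cS+C\eta).
\]
\end{lem}

\begin{proof}
Take $d_0=3$, and put
\[
q=\frac c{\cos\vartheta}=\max\Big(-1,\min\Big(1,\frac c{\sin\eta}\Big)\Big),\qquad
f_1=\sin\vartheta-\sin\varphi,\qquad f_2=\cos\varphi-\cos\vartheta .
\]
Let $\Bb=\beta$ beyond the layer. In the layer, let
\[
\Bb=(1-\zeta)\beta+\zeta(\sin\varphi\,\tau+q\cos\varphi\,\nu)
=\beta-\zeta(f_1\tau-qf_2\nu).
\]
The boundary condition holds because $\varphi=0$ at $t=0$. The squared length of
$\sin\varphi\,\tau+q\cos\varphi\,\nu$ is affine in $\sin^2\varphi$. It equals
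$q^2\le1$ for $\varphi=0$, and $1$ for $\varphi=\vartheta$. Hence $|\Bb|\le1$.

We have $|f_i|\le\alpha$, $|\partial_\vartheta f_i|\le\alpha+|\alpha_\vartheta|$,
$\partial_tf_1=-2y$ and $f_1\sin\vartheta-f_2\cos\vartheta=y^2$. Also
$\delta|\nabla'q|\le C$, and $\nu=\nabla d$ is curl free. By Lemma~\ref{lem-1D} and
\eqref{eq-coord},
\[
1-\Bb\cdot\beta=y^2+\mathcal O(\cR),\qquad
\sqrt L\,\curl\Bb=2y\,\nu\times\tau+\delta f_2\,\nabla'q\times\nu+\mathcal O(\cR).
\]
Since $|\tau|=1+\mathcal O(\eta^2)$, this gives
\begin{equation}\label{eq-B}
1-\Bb\cdot\beta+\frac L4|\curl\Bb|^2=2y^2-\delta yf_2\,\tau\cdot\nabla'q
+\mathcal O\big(\delta^2e^{-t}|\nabla'q|^2+\cR+\cR^2\big).
\end{equation}
On the support of $\nabla'q$ we have $\vartheta=\pi/2-\eta$. There,
$\int_0^{t_0}yf_2\,dt$ is a bounded constant and $\tau=(\beta-c\nu)/\cos\eta$.
Integration by parts on $\partial\Omega$, with $|q|\le1$, gives
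\[
\Big|\int_{\partial\Omega}(\beta-c\nu)\cdot\nabla'q\Big|\le C,\qquad
\int_{\partial\Omega}|\nabla'q|^2
=\frac1{\sin\eta}\int_{\partial\Omega}\nabla'c\cdot\nabla'q\le\frac C\eta .
\]
So the terms of \eqref{eq-B} that contain $q$ contribute $\mathcal O(\eta)$ to the
integral in $dt\,dS$. We conclude by \eqref{eq-sigma}, \eqref{eq-R} and
\eqref{eq-coord}.
\end{proof}

\begin{thm}\label{thm-lb}
If $\eta_0$ is small enough and $\eta\le\eta_0$, then
$M_0\ge\Eb|\Omega_h|-hL^{3/2}(\cS+C\eta)$.
\end{thm}

\begin{proof}
We split the energy with the weight $\rho=\min(1,\exp(1-d/L))$. It satisfies
$\rho(x)\le\exp(|x-x'|/L)\rho(x')$ and, by \eqref{eq-vol}, $\int\rho\le CLh$. Put
\[
I=\int_{\Omega_h}\rho\,e,\qquad G=\int_{\{d\ge L/2\}}\rho\,\langle g\rangle .
\]
Integrate \eqref{eq-inner} over $s>L$ against $L^{-1}\exp(1-s/L)\,ds$. Since
$\int_{\{d>L-2\}}\rho g\le CG$, we obtain
\begin{equation}\label{eq-lb1}
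\int_{\Omega_h}(1-\rho)e\ge\Eb\int_{\Omega_h}(1-\rho)-\frac{C_1}LI-C_1G-CLh .
\end{equation}

To estimate $I$, fix $K=2C_1+1$. We use \eqref{eq-loc1} on $\{3<d<L/2\}$, where
$\rho=1$, and \eqref{eq-loc2} on $\{d\ge L/2\}$. Since
\[
\int_{\Omega'}\rho\langle e\rangle\le\Big(1+\frac CL\Big)I,\qquad
\int_{\Omega'}\rho\,n\le\frac CLI+CLh,
\]
we get
\begin{equation}\label{eq-lb2}
\Big(1+\frac{C_2}L\Big)I\ge L\int_{\Omega'}\rho|\mu|+\int_{\{3<d<L/2\}}|J|^2+KG-CLh .
\end{equation}
With $\Bb$ as in Lemma~\ref{lem-B}, an integration by parts gives
\[
L\int_{\Omega'}\rho|\mu|\ge L\int_{\Omega'}\rho\,\Bb\cdot\mu
=L\int_{\Omega'}\rho\,\Bb\cdot\beta+L\int_{\Omega'}J\cdot\curl(\rho\Bb).
\]
On $\{3<d<L/2\}$ we have $|J|^2+LJ\cdot\curl\Bb\ge-\frac{L^2}4|\curl\Bb|^2$. On
$\{d\ge L/2\}$ we have $\Bb=\beta$, so
$L|J\cdot\curl(\rho\Bb)|\le\rho|J|\le\rho(1+\langle g\rangle)$. Moreover,
$L\int_{\Omega'}\rho\ge\Eb\int_{\Omega_h}\rho-CLh$ by Lemma~\ref{lem-bulk} and
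\eqref{eq-vol}. Thus \eqref{eq-lb2} and Lemma~\ref{lem-B} yield
\begin{equation}\label{eq-lb3}
\Big(1+\frac{C_2}L\Big)I\ge A+2C_1G-CLh,\qquad
A:=\Eb\int_{\Omega_h}\rho-hL^{3/2}(\cS+C\eta).
\end{equation}
Multiply \eqref{eq-lb3} by $(1-C_1/L)/(1+C_2/L)$ and add it to \eqref{eq-lb1}. This
factor is $1+\mathcal O(1/L)$, and it lies in $[\frac12,1]$ if $\eta_0$ is small. So
the terms in $G$ have a non-negative sum. Since $|A|\le CL^2h$, we arrive at
\[
M_0\ge\Eb\int_{\Omega_h}(1-\rho)+A-CLh .
\]
This is the claim, because $Lh\le hL^{3/2}\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The estimate of the induced field is contained in Proposition~\ref{prop-ap}. Since
$\ln\kappa=L+\frac12\ln h$, we have $(\ln\kappa)^2\le C(L^2+\sqrt h)$. By the same
proposition, it suffices to prove \eqref{eq-main} with $h^{-1/2}M_0$ in place of
$C_0$. Note that $h^{-1/2}\Eb|\Omega_h|=2\kappa^2f(b)|\Omega|$.

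If $\eta\le\eta_0$, the estimate follows from Theorems~\ref{thm-ub} and~\ref{thm-lb},
because $\sqrt h\,L^{3/2}\eta=L\sqrt h+L^2$. Otherwise $h\le CL$ or $L\le C$.

If $h\le CL$, then $0\le h^{-1/2}M_0\le\mathcal E(1,\Fb)\le Ch^2$. So each of the
three terms on the left of \eqref{eq-main} is $\mathcal O(L^2)$.

If $L\le C$, the surface term is $\mathcal O(\sqrt h)$. Testing with $U$ gives
$M_0\le\Eb|\Omega_h|$. With $\chi=\min(1,(6-d)_+)$, the Euler-Lagrange equation of $u$
gives
\[
\int|\nF(\chi u)|^2=\int|\nabla\chi|^2|u|^2
+\frac1{\eps^2}\int\chi^2(1-|u|^2)|u|^2\le Ch .
\]
Hence $\int_{\{d<5\}}e\le Ch$, and \eqref{eq-inner} with $s=3$ gives
$M_0\ge\Eb|\Omega_h|-Ch$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corol-main}]
Let $G_\kappa(h)$ be the minimum over $(u,A)$ of the two dimensional functional
\[
\frac12\int_{D_1}\Big(|(\nabla-iA)u|^2+|\curl A-h|^2
+\frac{\kappa^2}2(1-|u|^2)^2\Big)dx .
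\]
We use two theorems of Sandier and Serfaty. By \cite{SS03}, for fixed $b\in(0,1)$ we
have $\kappa^{-2}G_\kappa(b\kappa^2)\to\pi f(b)$ as $\kappa\to\infty$. By the large
field case of the main result of \cite{SS12}, if $\kappa\le h\ll\kappa^2$, then
\[
G_\kappa(h)=\pi h\Big(\frac12\ln\frac\kappa{\sqrt h}+w_*+\frac\gamma{2\pi}+o(1)\Big).
\]
Given $b_n\to0$, choose $\kappa_n\ge1/b_n$ such that
$|\kappa_n^{-2}G_{\kappa_n}(b_n\kappa_n^2)-\pi f(b_n)|\le b_n^2$. Comparing the two
statements, we get
\[
2f(b)=b\Big(\ln\frac1{\sqrt b}+c_*+o(1)\Big)\qquad\text{as }b\to0 .
\]
Insert this into \eqref{eq-main}. If $\ln\kappa\ll h\ll\kappa^2$, then $L\to\infty$
and $L\le\ln\kappa\ll h$, so the right side of \eqref{eq-main} is
$o(\sqrt h\,L^{3/2})$. If moreover $h\gg(\ln\kappa)^2$, it is $o(h)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Aftalion, S. Serfaty. Lowest Landau level approach in
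superconductivity for the Abrikosov lattice close to $H_{c_2}$. {\it Selecta Math.}
{\bf 13} (2007).

\bibitem{BJOS1} S. Baldo, R.L. Jerrard, G. Orlandi, H.M. Soner. Convergence of
Ginzburg-Landau functionals in three-dimensional superconductivity. {\it Arch.
Ration. Mech. Anal.} {\bf 205} (2012).

\bibitem{BJOS2} S. Baldo, R.L. Jerrard, G. Orlandi, H.M. Soner. Vortex density models
for superconductivity and superfluidity. {\it Comm. Math. Phys.} {\bf 318} (2013).

\bibitem{BBH} F. Bethuel, H. Brezis, F. H\'elein. {\it Ginzburg-Landau vortices.}
Birkh\"auser, 1994.

\bibitem{FH} S. Fournais, B. Helffer. {\it Spectral methods in surface
superconductivity.} Birkh\"auser, 2010.

\bibitem{FK} S. Fournais, A. Kachmar. The ground state energy of the three
dimensional Ginzburg-Landau functional. Part I: Bulk regime. {\it Comm. Partial
Differential Equations} {\bf 38} (2013).

\bibitem{FKP} S. Fournais, A. Kachmar, M. Persson. The ground state energy of the
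three dimensional Ginzburg-Landau functional. Part II: Surface regime. {\it J. Math.
Pures Appl.} {\bf 99} (2013).

\bibitem{HKL} R. Hardt, D. Kinderlehrer, F.H. Lin. Stable defects of minimizers of
constrained variational principles. {\it Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} {\bf 5} (1988).

\bibitem{J} R.L. Jerrard. Lower bounds for generalized Ginzburg-Landau functionals.
{\it SIAM J. Math. Anal.} {\bf 30} (1999).

\bibitem{K} A. Kachmar. The ground state energy of the three dimensional
Ginzburg-Landau model in the mixed phase. {\it J. Funct. Anal.} {\bf 261} (2011);
arXiv:1010.1896.

\bibitem{MS} P. Mathieu, Y. Simon. Phenomenological theory of vortex motion in
type-II superconductors. {\it Europhys. Lett.} {\bf 5} (1988).

\bibitem{OAI} OpenAI. Triangular minimality for planar Coulomb renormalized energy.
Preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{R} C. Rom\'an. On the first critical field in the three dimensional
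Ginzburg-Landau model of superconductivity. {\it Comm. Math. Phys.} {\bf 367} (2019).

\bibitem{RSS1} C. Rom\'an, E. Sandier, S. Serfaty. Bounded vorticity for the 3D
Ginzburg-Landau model and an isoflux problem. arXiv:2110.06858.

\bibitem{RSS2} C. Rom\'an, E. Sandier, S. Serfaty. Vortex lines interaction in the
three-dimensional magnetic Ginzburg-Landau model. arXiv:2510.14910.

\bibitem{Sa} E. Sandier. Lower bounds for the energy of unit vector fields and
applications. {\it J. Funct. Anal.} {\bf 152} (1998).

\bibitem{SS00} E. Sandier, S. Serfaty. On the energy of type-II superconductors in
the mixed phase. {\it Rev. Math. Phys.} {\bf 12} (2000).

\bibitem{SS03} E. Sandier, S. Serfaty. The decrease of bulk-superconductivity close
to the second critical field in the Ginzburg-Landau model. {\it SIAM J. Math. Anal.}
{\bf 34} (2003).

\bibitem{SS11} E. Sandier, S. Serfaty. Improved lower bounds for Ginzburg-Landau
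energies via mass displacement. {\it Anal. PDE} {\bf 4} (2011); arXiv:1011.4616.

\bibitem{SS12} E. Sandier, S. Serfaty. From the Ginzburg-Landau model to vortex
lattice problems. {\it Comm. Math. Phys.} {\bf 313} (2012); arXiv:1011.4617.

\bibitem{ST} S. Serfaty, I. Tice. Lorentz space estimates for the Ginzburg-Landau
energy. {\it J. Funct. Anal.} {\bf 254} (2008).

\bibitem{SZ} B. Shiffman, S. Zelditch. Distribution of zeros of random and quantum
chaotic sections of positive line bundles. {\it Comm. Math. Phys.} {\bf 200} (1999).

\end{thebibliography}
\end{document}
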